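# A short proof of the rhombic staircase tableaux formula for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel, Mandelshtam and Williams expressed the open boundary ASEP polynomials and the one-column Koornwinder polynomials in terms of rhombic staircase tableaux. Their proof rests on a difficult earlier theorem, that these tableaux satisfy the matrix ansatz. We give a short proof directly from the definition of the tableaux. The idea is to count partial tableaux by their number of open rows, and then to substitute a matrix for the counting variable. The earlier theorem follows as a by-product.

## 1. Introduction

### 1.1 Previous work

Theorem 1 below is the main theorem of Corteel, Mandelshtam and Williams [CMW, Theorem 1.10]. The only complete proof I know of has two parts.

1. The generating functions of rhombic staircase tableaux satisfy five matrix ansatz relations [CMW17, Theorem 5.4]. This extends the theorem of Corteel and Williams on staircase tableaux [CW], and it is the hard part. It is proved with families of four-index transfer matrices, by an argument that its authors call "rather long and technical".
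2. The qKZ equations are deduced from these relations by splitting sums over subsets, case by case [CMW, Section 3].

For ordinary staircase tableaux, Laborde-Zubieta [LZ] proposed to argue in the opposite direction. He derived a recurrence from the matrix ansatz and matched it with an insertion bijection. His proofs are sketched, and he takes the existence of a solution of the ansatz from [CW] itself (see his Remark 3). He announces an extension to rhombic tableaux without details. More recently, Colmenarejo, Gagnon and Ram [CGR] gave other tableau formulas for Koornwinder polynomials, and left their relation to rhombic staircase tableaux open.

### 1.2 What is new

We give a complete proof that replaces both parts. Like [LZ], we go from the algebra to the tableaux, but we need no insertion algorithm. The new step is Lemma 3: after substituting the matrix $\beta t^nD-\delta E$ for the variable that counts open rows, *adding a column to a tableau is multiplication by $D$, $E$ or $A$*. Its proof is a short induction. It turns each polynomial $F_\mu$ into a single matrix product, and each qKZ equation then takes one line.

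We assume no result about tableaux or the ASEP. We quote only Sahi's general characterizations of the Koornwinder polynomials, stated in §2.2, which serve as their definitions.

The other ingredients are known, and we prove what we use of them.

- The matrix relations are those of [DEHP] and [U]. Their oscillator realization is classical; see for example [San].
- Building tableaux column by column comes from [CW, CMW17].
- Spectral parameters are inserted as in the one-species matrix products of [CRV, FV].
- The passage from qKZ families to Koornwinder polynomials follows [Kas, Can, CGGW, CMW].

## 2. Definitions and statement

Let $a,b,c,d,q,t$ be indeterminates, and put

$$
\gamma=\frac{1-t}{(1-a)(1-c)},\quad \alpha=-ac\,\gamma,\qquad
\delta=\frac{1-t}{(1-b)(1-d)},\quad \beta=-bd\,\delta .
$$

### 2.1 Tableaux

Let $\mu\in\{-1,0,1\}^N$. We describe the rhombic diagram of $\mu$, with its distinguished tiling, by columns, as in [CMW17, Section 3].

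The columns are numbered $1,\dots,N$ from right to left. There is one *row* (west-strip) for each $i$ with $\mu_i\ne0$. Row $i$ has one tile in each column $j\ge i$.

- If $\mu_j=0$, column $j$ consists of one vertical rhombus in each row $i<j$.
- If $\mu_j\neq0$, column $j$ is a north-strip. From bottom to top it consists of the *corner* square, which starts row $j$; one square in each row $i<j$; and one horizontal rhombus for each zero among $\mu_1,\dots,\mu_{j-1}$.

A *rhombic staircase tableau of type $\mu$* places at most one of the letters $\alpha,\beta,\gamma,\delta$ in each tile, subject to these rules.

- The corner of column $j$ contains $\alpha$ or $\delta$ if $\mu_j=1$, and $\beta$ or $\gamma$ if $\mu_j=-1$.
- A horizontal rhombus may contain only $\alpha$ or $\gamma$. A vertical rhombus may contain only $\beta$ or $\delta$.
- All tiles above an $\alpha$ or $\gamma$ in its column are empty.
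- All tiles to the left of a $\beta$ or $\delta$ in its row are empty.

The weight of a tableau is the product of the weights of its tiles. A nonempty tile has its letter as weight, except that $\alpha$ in a horizontal rhombus has weight $\alpha t$, and $\beta$ in a vertical rhombus has weight $\beta t$. An empty tile *sees* the nearest letter to its right in its row, and the nearest letter below it in its column. Its weight is as follows.

- An empty square has weight $t$ if it sees $\beta$ to the right, or if it sees $\alpha$ or $\gamma$ to the right and $\alpha$ or $\delta$ below. Otherwise it has weight $1$.
- An empty vertical rhombus has weight $t^2$ if it sees $\beta$ to the right, $1$ if it sees $\delta$, and $t$ otherwise.
- An empty horizontal rhombus has weight $t^2$ if it sees $\alpha$ below, $1$ if it sees $\gamma$, and $t$ otherwise.

Let $R(\mu)$ be the total weight of the tableaux of type $\mu$. If $\mu$ has length $N$ and $r$ zeros, put

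$$
\widetilde R(\mu)=\frac{(t-1)^{N-r}\,R(\mu)}{\prod_{i=2r}^{N+r-1}(\alpha\beta t^i-\gamma\delta)},
\qquad
F_\mu=\sum_{S\subseteq\{i:\,\mu_i\neq0\}}\widetilde R(\mu|_{\overline S})\prod_{i\in S}(z_i^{\mu_i}-1).
$$

Here $\mu|_{\overline S}$ is $\mu$ with the positions in $S$ deleted.

### 2.2 Koornwinder polynomials

On Laurent polynomials in $z_1,\dots,z_N$, let $s_0$ replace $z_1$ by $q/z_1$, let $s_i$ exchange $z_i$ and $z_{i+1}$ for $0<i<N$, and let $s_N$ invert $z_N$. The group $W_0=\langle s_1,\dots,s_N\rangle$ also acts on $\mathbb Z^N$ by signed permutations. Put $t_0=-ac/q$, $t_N=-bd$, and $t_i=t$ for $0<i<N$. Noumi's operators are

$$
\begin{aligned}
T_0&=t_0-\frac{(z_1-a)(z_1-c)}{z_1^2-q}\,(1-s_0),\\
T_i&=t-\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}\,(1-s_i)\qquad(0<i<N),\\
T_N&=t_N+\frac{(bz_N-1)(dz_N-1)}{z_N^2-1}\,(1-s_N).
\end{aligned}
$$

They are invertible. Put $Y_i=(T_i\cdots T_{N-1})(T_N\cdots T_0)(T_1^{-1}\cdots T_{i-1}^{-1})$.

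Let $\lambda=(1^m,0^r)$ with $m+r=N$. We use the following standard characterizations from [Sahi, Theorem 6.1, Corollaries 6.4 and 6.5]. Our $T_i$ is $t_i^{1/2}$ times Sahi's, and the parameters are labelled as in [CMW].

**(E)** The nonsymmetric Koornwinder polynomial $E_\mu$ is the unique joint eigenfunction of the $Y_i$ with prescribed eigenvalues in which $z^\mu$ has coefficient $1$. For $\mu=-\lambda$, the eigenvalue of $Y_i$ is $q^{-1}t^{m+1-2i}$ if $i\le m$, and $t_0t_Nt^{2(N-i)}$ if $i>m$.

**(K)** The span of $\{E_\mu:\mu\in W_0\lambda\}$ is stable under all $T_i^{\pm1}$. The Koornwinder polynomial $K_\lambda$ is its unique $W_0$-invariant element in which $z^\lambda$ has coefficient $1$.

### 2.3 The theorem

**Theorem 1** ([CMW]). *The polynomials $F_\mu$, $\mu\in W_0\lambda$, form a qKZ family. That is, with $0<i<N$,*

$$
\begin{array}{llll}
T_0F_\mu=t_0F_\mu&\text{if }\mu_1=0,\qquad& T_0F_\mu=q^{-1}F_{(1,\mu_2,\dots,\mu_N)}&\text{if }\mu_1=-1,\\
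T_iF_\mu=tF_\mu&\text{if }\mu_i=\mu_{i+1},\qquad& T_iF_\mu=F_{s_i\mu}&\text{if }\mu_i>\mu_{i+1},\\
T_NF_\mu=t_NF_\mu&\text{if }\mu_N=0,& T_NF_\mu=F_{s_N\mu}&\text{if }\mu_N=1.
\end{array}
\tag{1}
$$

*Moreover, $F_{-\lambda}=E_{-\lambda}$ and $\sum_{\mu\in W_0\lambda}F_\mu=K_\lambda$.*

## 3. Three matrices and two vectors

Define infinite matrices on the basis $|0\rangle,|1\rangle,\dots$ by

$$
U|n\rangle=|n+1\rangle,\qquad L|n\rangle=(1-t^n)|n-1\rangle,\qquad A|n\rangle=t^n|n\rangle .
$$

They satisfy

$$
LU=tUL+1-t,\qquad AU=tUA,\qquad LA=tAL. \tag{2}
$$

Define a row vector $\langle W|=(w_n)$ and a column vector $|V\rangle=(v_n)$ by $w_0=v_0=1$ and

$$
\langle W|(U+a+c+acL)=0,\qquad (L+b+d+bdU)|V\rangle=0. \tag{3}
$$

In coordinates, with $w_{-1}=v_{-1}=0$, these are the recurrences

$$
w_{n+1}=-(a+c)w_n-ac(1-t^n)w_{n-1},\qquad (1-t^{n+1})v_{n+1}=-(b+d)v_n-bd\,v_{n-1}.
$$

So $w_n$ and $v_n$ are homogeneous polynomials of degree $n$ in $a,b,c,d$. We work over the ring $\mathbb Q(q,t)[[a,b,c,d]]$, which contains $\alpha,\beta,\gamma,\delta$ and all $\widetilde R(\mu)$. Every polynomial $M$ in $U,L,A$ is a band matrix, and $\langle W|M|V\rangle$ converges as a formal power series, however the product is bracketed. The series $\langle W|A^r|V\rangle$ has constant term $1$, so it is invertible.

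Put $D=(1+U)/(t-1)$ and $E=(1+L)/(t-1)$. Then (2) becomes

$$
tDE-ED=D+E,\qquad tDA-AD=A,\qquad tAE-EA=A. \tag{4}
$$

Also

$$
\alpha E-\gamma D=\frac{1+ac+U+acL}{(1-a)(1-c)},\qquad \beta D-\delta E=\frac{1+bd+L+bdU}{(1-b)(1-d)},
$$

so (3) becomes

$$
\langle W|(\alpha E-\gamma D)=\langle W|,\qquad(\beta D-\delta E)|V\rangle=|V\rangle. \tag{5}
$$

## 4. Tableaux are matrix products

Write $D_1=D$, $D_0=A$ and $D_{-1}=E$.

**Proposition 2.** *If $\mu\in\{-1,0,1\}^N$ has $r$ zeros, then*

$$
R(\mu)=\prod_{i=2r}^{N+r-1}(\alpha\beta t^i-\gamma\delta)\cdot\frac{\langle W|D_{\mu_1}\cdots D_{\mu_N}|V\rangle}{\langle W|A^r|V\rangle}.
$$

### 4.1 Filling one column

Let $r_j$ be the number of zeros among $\mu_1,\dots,\mu_j$. Let $n_j$ be the length of $\mu_{j+1}\cdots\mu_N$, with zeros counted twice.

Fill the columns in the order $1,2,\dots,N$. Call a row *open* if it has started and contains no $\beta$ or $\delta$ so far.

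The tiles to the left of a $\beta$ in column $j$ are empty, and the product of their weights is $t^{n_j}$. The tiles to the left of a $\delta$ are empty and have weight $1$. We therefore discard all these tiles, and give each $\beta$ in column $j$ an extra factor $t^{n_j}$.

Every remaining tile of column $j$ in a row $i<j$ has an $\alpha$ or $\gamma$ as the nearest letter to its right. Hence the possible fillings of column $j$, and their weights, depend on the earlier choices only through the number $k$ of open rows.

Fix $j$, and write $n=n_j$ and $p=r_{j-1}$. Let $C_k^+(x)$, $C_k^0(x)$ or $C_k^-(x)$, according as $\mu_j=1$, $0$ or $-1$, be the total weight of the fillings of column $j$, where $x$ marks the rows that are open afterwards.

**A column of vertical rhombi.** Each rhombus is independently empty, $\beta$ or $\delta$. Thus

$$
C^0_k=(tx+\beta t^{n+1}+\delta)^k. \tag{6}
$$

**A corner column with $k=0$.** Let $h_p$ be the total weight of the fillings of $p$ horizontal rhombi stacked above a $\beta$ or $\delta$. The lowest rhombus is empty, $\alpha$ or $\gamma$, so

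$$
h_0=1,\qquad h_{p+1}=th_p+\alpha t^{2p+1}+\gamma. \tag{7}
$$

The two choices for the corner letter now give

$$
C_0^+=\alpha t^{2p}x+\delta h_p,\qquad C_0^-=\gamma x+\beta t^nh_p. \tag{8}
$$

**A corner column with $k+1$ open rows.** Look at the square just above the corner.

If it is empty, its row stays open, and its weight is $t$ for $\mu_j=1$ and $1$ for $\mu_j=-1$. Deleting it leaves an arbitrary filled column of the same sign with $k$ open rows.

If it is not empty, the corner must contain $\delta$ for $\mu_j=1$ and $\beta$ for $\mu_j=-1$, so row $j$ is not open. Delete the corner and regard the square above it as the new corner. This leaves an arbitrary filled column of either sign with $k$ open rows.

Therefore

$$
C^+_{k+1}=tx\,C_k^++\delta\,(C_k^++C_k^-),\qquad
C^-_{k+1}=x\,C_k^-+\beta t^n(C_k^++C_k^-). \tag{9}
$$

### 4.2 Substituting a matrix for $x$

Put

$$
X_n=\beta t^nD-\delta E,\qquad B_p=\alpha t^{2p}E-\gamma D.
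$$

The relations (4) give four identities, which mirror (6), (7) and (9):

$$
\begin{aligned}
X_{n+2}A&=\beta t^{n+1}(AD+A)-\delta(tAE-A)&&=A\,(tX_n+\beta t^{n+1}+\delta),&&\text{(10a)}\\
AB_{p+1}&=\alpha t^{2p+1}(EA+A)-\gamma(tDA-A)&&=(tB_p+\alpha t^{2p+1}+\gamma)\,A,&&\text{(10b)}\\
X_{n+1}D&=\beta t^{n+1}D^2-\delta(tDE-D-E)&&=tDX_n+\delta(D+E),&&\text{(10c)}\\
X_{n+1}E&=\beta t^n(ED+D+E)-\delta E^2&&=EX_n+\beta t^n(D+E).&&\text{(10d)}
\end{aligned}
$$

**Lemma 3.** *Let $\langle W_p|=\langle W|A^p$ and $\Lambda=\alpha\beta t^{2p+n}-\gamma\delta$. For every $k\ge0$,*

$$
\begin{aligned}
\langle W_p|X_{n+2}^k\,A&=\langle W_{p+1}|\,C_k^0(X_n),\\
\Lambda\,\langle W_p|X_{n+1}^k\,D&=\langle W_p|\,C_k^+(X_n),\\
\Lambda\,\langle W_p|X_{n+1}^k\,E&=\langle W_p|\,C_k^-(X_n).
\end{aligned}
$$

*Proof.* The first identity follows from (10a) and (6). We prove the other two together by induction on $k$.

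By (5), (10b), (7) and induction on $p$, we have $\langle W_p|B_p=h_p\langle W_p|$. Solving the definitions of $X_n$ and $B_p$ for $D$ and $E$ gives

$$
\Lambda D=\alpha t^{2p}X_n+\delta B_p,\qquad \Lambda E=\gamma X_n+\beta t^nB_p .
$$

Apply $\langle W_p|$ and compare with (8). This is the case $k=0$.

To pass from $k$ to $k+1$, multiply (10c) and (10d) on the left by $\Lambda\langle W_p|X_{n+1}^k$. By the induction hypothesis, the right sides become $\langle W_p|$ times the right sides of (9), evaluated at $x=X_n$. ∎

### 4.3 Proof of Proposition 2

Let $G_j(x)$ be the total weight of the fillings of columns $1,\dots,j$, with the weights of §4.1 and with $x$ marking open rows. Then $G_0=1$ and $G_N(1)=R(\mu)$. We obtain $G_j$ from $G_{j-1}$ by replacing each $x^k$ with the polynomial $C_k^+$, $C_k^0$ or $C_k^-$ of column $j$.

If $\mu_j\ne0$, then $n_{j-1}=n_j+1$ and $r_j=r_{j-1}$; put $\Lambda_j=\alpha\beta t^{2r_j+n_j}-\gamma\delta$. If $\mu_j=0$, then $n_{j-1}=n_j+2$ and $r_j=r_{j-1}+1$; put $\Lambda_j=1$. Lemma 3 and induction on $j$ give

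$$
\Lambda_1\cdots\Lambda_j\,\langle W|D_{\mu_1}\cdots D_{\mu_j}=\langle W|A^{r_j}\,G_j(X_{n_j}).
$$

Take $j=N$ and apply both sides to $|V\rangle$. Since $n_N=0$ and $X_0|V\rangle=|V\rangle$ by (5), the right side becomes $R(\mu)\langle W|A^r|V\rangle$.

Finally, $2r_j+n_j$ equals $2r$ plus the number of nonzero letters after position $j$. As $j$ runs over the nonzero positions, it takes each of the values $2r,\dots,N+r-1$ once. ∎

## 5. Proof of Theorem 1

Put

$$
M_1(z)=z+U,\qquad M_0(z)=A,\qquad M_{-1}(z)=z^{-1}+L.
$$

For $\epsilon=\pm1$ we have $M_\epsilon(z)=(t-1)D_\epsilon+(z^\epsilon-1)$. Expanding these factors and applying Proposition 2 to the resulting subwords, each of which has $r$ zeros, gives

$$
F_\mu=\frac{\langle W|M_{\mu_1}(z_1)\cdots M_{\mu_N}(z_N)|V\rangle}{\langle W|A^r|V\rangle}. \tag{11}
$$

In particular, for $\mu,\nu\in W_0\lambda$, the coefficient of $z^\nu$ in $F_\mu$ is $1$ if $\nu=\mu$ and $0$ otherwise.

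### 5.1 The qKZ equations

If $s_if=f$, then $T_if=t_if$. This proves the three equations on the left of (1), because $M_0(z)$ does not depend on $z$, and $M_\epsilon(z_i)$ commutes with $M_\epsilon(z_{i+1})$.

For the other equations, we apply $T_i$ entrywise to the one or two factors of (11) whose variables it involves.

Let $0<i<N$, and write $u=z_i$, $v=z_{i+1}$. The definition of $T_i$ gives

$$
T_i1=t,\qquad T_iu=v,\qquad T_iv^{-1}=u^{-1},\qquad T_i(u/v)=v/u+1-t.
$$

By (2),

$$
\begin{aligned}
T_i\big[(u+U)A\big]&=vA+tUA=A(v+U),\\
T_i\big[A(v^{-1}+L)\big]&=u^{-1}A+tAL=(u^{-1}+L)A,\\
T_i\big[(u+U)(v^{-1}+L)\big]&=v/u+vL+u^{-1}U+(tUL+1-t)=(u^{-1}+L)(v+U).
\end{aligned}
$$

These are the three cases of $\mu_i>\mu_{i+1}$.

At the two ends, the definitions give $qT_0z_1^{-1}=z_1-a-c$ and $T_Nz_N=z_N^{-1}-b-d$. By (3),

$$
\begin{aligned}
qT_0\,\langle W|(z_1^{-1}+L)&=\langle W|(z_1-a-c-acL)=\langle W|(z_1+U),\\
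T_N\,(z_N+U)|V\rangle&=(z_N^{-1}-b-d-bdU)|V\rangle=(z_N^{-1}+L)|V\rangle .
\end{aligned}
$$

This proves (1).

### 5.2 The nonsymmetric polynomial

Apply the factors of $Y_i$ to $F_{-\lambda}$ one at a time, using (1). They carry the $i$th letter of $-\lambda=((-1)^m,0^r)$ to position $1$, negate it, carry it to position $N$, negate it again, and return it to position $i$.

On the first leg, each $T_j^{-1}$ meets a weakly increasing pair of letters. On the other two legs, each $T_j$ meets a weakly decreasing pair. So (1) applies at every step. Passing an unequal letter contributes $1$. Passing an equal letter contributes $t^{-1}$ on the first leg and $t$ afterwards. The factors collected are:

| | to position $1$ | $T_0$ | to position $N$ | $T_N$ | back to position $i$ |
|---|---|---|---|---|---|
| $i\le m$ | $t^{-(i-1)}$ | $q^{-1}$ | $1$ | $1$ | $t^{m-i}$ |
| $i>m$ | $t^{-(i-1-m)}$ | $t_0$ | $t^{r-1}$ | $t_N$ | $t^{N-i}$ |

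The two products are $q^{-1}t^{m+1-2i}$ and $t_0t_Nt^{2(N-i)}$. Since $z^{-\lambda}$ has coefficient $1$ in $F_{-\lambda}$, (E) gives $F_{-\lambda}=E_{-\lambda}$.

### 5.3 The symmetric polynomial

If $i\geq1$ and $s_i\mu\ne\mu$, then $F_{s_i\mu}=T_i^{\pm1}F_\mu$ by (1). Starting from $F_{-\lambda}=E_{-\lambda}$, we see that every $F_\mu$ lies in the span described in (K).

By (11), $\sum_{\mu\in W_0\lambda}F_\mu$ is the coefficient of $y^r$ in

$$
\frac{\langle W|\prod_{i=1}^N\big(z_i+z_i^{-1}+U+L+yA\big)|V\rangle}{\langle W|A^r|V\rangle}. \tag{12}
$$

The factors commute, so this expression is $W_0$-invariant. The coefficient of $z^\lambda$ in $\sum_\mu F_\mu$ is $1$. By (K), the sum is $K_\lambda$. ∎

## 6. Two by-products

**The matrix ansatz for tableaux.** Inserting (4) and (5) into Proposition 2 gives the five relations of [CMW17, Theorem 5.4], in the form quoted in [CMW, Section 3]. They hold as polynomial identities, because $\alpha,\beta,\gamma,\delta,t$ are algebraically independent: $ac$, $a+c$, $bd$ and $b+d$ are rational functions of them. So the hard input of the original proof is a corollary here.

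**The elementary symmetric expansion.** Write the $i$th factor of (12) as $(z_i+z_i^{-1}-2)+\big((t-1)(D+E)+yA\big)$ and expand. This gives [CMW, Theorem 1.15]:

$$
K_\lambda=\sum_{k=0}^{N-r}\widetilde Z_{N-k,r}\;e_k(z_1+z_1^{-1}-2,\dots,z_N+z_N^{-1}-2).
$$

Here $e_k$ is the elementary symmetric polynomial, and $\widetilde Z_{n,r}$ is the sum of $\widetilde R(\nu)$ over all words $\nu$ of length $n$ with $r$ zeros.
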